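\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\vphi}{\varphi}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[On calibrated currents and cohomogeneity two symmetry]{On calibrated currents in $\Gt$ manifolds with cohomogeneity two symmetry}
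\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorem of Aslan and Trinca for invariant associative and coassociative currents in $\Gt$ manifolds with a cohomogeneity two $\T^2\times\SU(2)$-action. The three cases of the theorem are all handled by the gradient flow of a multi-moment map. We also give short derivations of their local characterization of these manifolds and of their list of complete $\T^2$-invariant associatives in the Foscolo--Haskins--Nordstr\"om manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian $7$-manifold with holonomy in $\Gt$ carries two calibrations, whose calibrated submanifolds are called associative and coassociative \cite{HL}. Many complete examples, including those of Bryant--Salamon \cite{BS} and Foscolo--Haskins--Nordstr\"om \cite{FHN}, have large symmetry groups. In them one can look for calibrated submanifolds of cohomogeneity one, which solve an ODE. This was done for $\T^3$-invariant coassociatives by Madsen--Swann \cite{MS2}, and for $\SU(2)$-invariant ones in the Bryant--Salamon manifolds by Karigiannis--Lotay \cite{KL}. The ODE degenerates where the orbits collapse, and singularities may form there.

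Aslan and Trinca \cite{AT} determined these singularities when the manifold has a cohomogeneity two action of $G:=\T^2\times\SU(2)$. They first classify the stabilizers and slice representations of $G$. They then treat associatives stratum by stratum, and $\T^3$-invariant coassociatives by a blow-up argument based on the theorems of Allard and Simon. The $\SU(2)$-invariant case is left as analogous. We know of no other proof.

\subsection{Main results}
Write $\T^3=\T^2\times S^1<G$, for any circle $S^1<\SU(2)$. The Harvey--Lawson cone and its negative are
\[
C_\pm=\{z\in\C^3:\ |z_1|=|z_2|=|z_3|,\ z_1z_2z_3\in\pm i\R_{\geq0}\}.
\]
Our main purpose is to prove the regularity theorem of \cite{AT}, in the following form.

\begin{thmA}
Let $(M,\vphi)$ be a $\Gt$ manifold with a structure-preserving $G$-action of cohomogeneity two. Let $T$ be an $H$-invariant integer rectifiable current without boundary, calibrated by $\vphi$ if $H=\T^2$, and by $*\vphi$ if $H=\SU(2)$ or $H=\T^3$.
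\begin{enumerate}
\item If $H=\T^2$ or $H=\SU(2)$, then $T$ is smooth: near every point it is a finite sum of smooth embedded calibrated submanifolds.
\item If $H=\T^3$, the same holds at points whose stabilizer has dimension at most one. At any other point $p$ the stabilizer has dimension two, and near $p$
\[
T=m_+[L_+]+m_-[L_-],\qquad m_\pm\in\Z_{\geq0}.
\]
Here $L_\pm$ are invariant coassociatives which depend only on $p$, are smooth away from the circle $Hp$, and have the unique tangent cones $\R\times C_\pm$ at $p$.
\item If $M$ is simply connected, the summands can be chosen globally. That is, $T$ is a locally finite sum of closed embedded submanifolds, except that for $H=\T^3$ a summand may have singularities $L_+$ or $L_-$.
\end{enumerate}
\end{thmA}

Sums cannot be avoided, and singularities do occur. Both are visible in the flat manifold $S^1\times\C^3$, on which $G$ acts through $S^1\times\U(2)<S^1\times\SU(3)$. The products of $S^1$ with two coordinate axes are intersecting $\T^2$-invariant associatives, and $L_\pm=S^1\times C_\pm$.

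The proof is as follows. Near a collapsed orbit, $T$ consists of finitely many \emph{sheets}, each swept out by a gradient line that converges to the orbit, and of a part lying inside the collapsed orbits. If the orbit has lost one dimension, the Hessian of the potential has at most one negative eigenvalue and one positive eigenvalue, not counting multiplicity. The flow on the stable manifold is then a dilation, so each sheet is a linear disc bundle over the orbit. This single argument covers all three groups. Two further orbit types remain, and a Taylor expansion settles each of them.

We need neither the classification of stabilizers nor any regularity or uniqueness theorem for tangent cones. Their place is taken by three classical facts about finite-dimensional flows, stated in Appendix~\ref{app}.

Several ingredients are not new. The vector field $X$ below and Lemma~\ref{lem:action}(2) are from \cite{AT}. Goldstein \cite{Gol} used gradient lines to study singular special Lagrangian fibres of torus actions. The length estimate \eqref{eq:length} is due to \L ojasiewicz; see \cite{Ler} for its use with moment maps. The comparison of the $\T^3$ multi-moment maps with their flat models follows Madsen--Swann \cite{MS2}.

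\subsection{Overview of the paper}
Sections~\ref{sec:prelim}--\ref{sec:sing} prove Theorem~A. The last two sections are not needed for it, and treat the other two results announced in the introduction of \cite{AT}. Section~\ref{sec:local} gives the local characterization, which rests, as in \cite{AT}, on the $\T^2$-reduction of \cite{MS1}. Section~\ref{sec:ex} classifies the complete $\T^2$-invariant associatives in the manifolds of \cite{FHN}, using only their group diagrams.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix conventions and prove one lemma on currents.

\subsection{$\Gt$ manifolds}
A $\Gt$ manifold is a connected $7$-manifold $M$ with a closed and coclosed $3$-form $\vphi$, pointwise modelled on $\R\oplus\C^3$ with
\begin{equation}\label{eq:model}
\vphi_0=dx\wedge\omega+\Re\Omega,\qquad *\vphi_0=\tfrac12\omega^2-dx\wedge\Im\Omega .
\end{equation}
Here $\omega$ is the standard K\"ahler form and $\Omega=dz_1\wedge dz_2\wedge dz_3$. Any unit vector $e$ can be taken as $\partial_x$. Its stabilizer in $\Gt$ is $\SU(3)$, and the complex structure on $e^\perp$ is $e\times\cdot$. The group $\Gt$ has rank two, so every element of $\mathfrak g_2$ is conjugate to some $\diag(ia_1,ia_2,ia_3)\in\su(3)$.

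The metric is Ricci-flat, hence real-analytic \cite{DK}. So are $\vphi$ and all Killing fields.

\subsection{Associative and coassociative currents}
We use the following linear algebra from \cite{HL}. The form $\vphi$ vanishes on coassociative planes. Independent vectors $u,v$ lie in a unique associative plane, spanned by them and $u\times v$. Independent vectors $u,v,w$ with $\vphi(u,v,w)=0$ lie in a unique coassociative plane, spanned by them and $*\vphi(u,v,w,\cdot)^\sharp$.

A \emph{calibrated cycle} is a calibrated, locally integer rectifiable $k$-current without boundary. By the monotonicity formula, its support has locally finite $\mathcal H^k$-measure. By the constancy theorem, if that support is a $k$-dimensional submanifold, then the multiplicity is locally constant. See \cite{Sim} for both facts.

\begin{lemma}\label{lem:dist}
Let $T$ be a calibrated $k$-cycle supported in a submanifold $N$, and tangent almost everywhere to a smooth rank $k$ subbundle $\D\subset TN$. Then $\spt T$ is an embedded $k$-dimensional submanifold, and $T$ has locally constant multiplicity.
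\end{lemma}

\begin{proof}
Extend a local frame of $\D$ to vector fields $Y_1,\dots,Y_k$ on an open set of $M$. For a test form $\beta$ we have $T(d\iota_{Y_i}\beta)=0$ because $\partial T=0$, and $T(\iota_{Y_i}d\beta)=0$ because $Y_i$ is tangent to $T$. By Cartan's formula, the flow of $Y_i$ preserves $T$.

Apply the $k$ flows in turn to a small transversal $S\subset N$ of $\D$. This gives a chart $B^k\times S$ of $N$ in which $\spt T=B^k\times S'$ for some $S'\subset S$. Since $\spt T$ has locally finite measure, $S'$ is locally finite. The constancy theorem concludes the proof.
\end{proof}

\section{$\Gt$ manifolds with $\T^2\times\SU(2)$-symmetry}\label{sec:sym}

In this section, we reduce Theorem~A to a question about gradient lines.

\subsection{The action}
The principal orbits have dimension $5$, so we may identify $\mathfrak g$ with a space of Killing fields. Let $U_1,U_2$ be a basis of $\mathfrak t^2$, and $V_1,V_2,V_3$ a standard basis of $\su(2)$.

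The map $W\mapsto\nabla W(p)$ embeds the isotropy algebra $\mathfrak g_p$ in $\mathfrak g_2$, so $\mathfrak g_p$ has rank at most two. By the normal form above, each component of the zero set of a nonzero $W\in\mathfrak g$ is a curve or an associative submanifold. Note also that $\SU(2)$ has no one-dimensional orbits, so it fixes pointwise any curve that it preserves.

\begin{lemma}\label{lem:action}
\begin{enumerate}
\item $\T^2$ has no fixed points.
\item $\vphi(U_1,U_2,V)=0$ for all $V\in\su(2)$, and $\vphi(V_1,V_2,V_3)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a fixed point $p$, the algebra $\mathfrak t^2$ is a Cartan subalgebra of $\mathfrak g_2$. The component of the fixed set through $p$ is therefore a curve, and $\SU(2)$ preserves it. Then $\mathfrak g_p=\mathfrak g$, which has rank three, a contradiction.

(2) If $\beta$ is closed and $G$-invariant, Cartan's formula gives
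\begin{equation}\label{eq:cartan}
d(\iota_{\xi_m}\cdots\iota_{\xi_1}\beta)=\sum_{i<j}\pm\,\iota_{[\xi_i,\xi_j]}\iota_{\xi_m}\cdots\widehat{\iota_{\xi_j}}\cdots\widehat{\iota_{\xi_i}}\cdots\iota_{\xi_1}\beta .
\end{equation}
This vanishes if the $\xi_i\in\mathfrak g$ commute, or if they are $V_1,V_2,V_3$. So both functions are constant. The first defines an $\mathrm{Ad}$-invariant linear form on $\su(2)$, which must be zero.
\end{proof}

\subsection{The gradient flow}
Let $H$ and $T$ be as in Theorem~A. Let $\alpha$ be the calibration and $k$ its degree, so that $\dim H=k-1$. Choose a basis $\xi_1,\dots,\xi_{k-1}$ of $\mathfrak h$.

The fields $\xi_i$ are tangent to $T$ almost everywhere. Indeed, let $x$ be a point where $T$ has an approximate tangent plane. After dilation by $1/r$ about $x$, the flow of $\xi_i$ for time $rs$ converges to the translation by $s\xi_i(x)$. Hence this translation preserves the plane.

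In particular, if $H=\SU(2)$ and $T\neq0$, the constant $\vphi(V_1,V_2,V_3)$ is zero. We may therefore assume that $\vphi$ vanishes on the $H$-orbits in all three cases. Define
\[
X:=\alpha(\xi_1,\dots,\xi_{k-1},\cdot)^\sharp,\qquad Z:=\{X=0\}=\{x:\dim Hx<k-1\}.
\]
The field $X$ is $H$-invariant and orthogonal to the orbits. On $M\setminus Z$, the span $\D$ of $\xi_1,\dots,\xi_{k-1},X$ is the unique calibrated plane containing the $\xi_i$. It is integrable, and its \emph{leaves} are the sets $H\cdot\gamma$, where $\gamma$ is an integral curve of $X$. By Lemma~\ref{lem:dist}, $T$ is smooth on $M\setminus Z$, and its support there is a union of leaves.

Let $p\in Z$. The form $X^\flat$ is closed by \eqref{eq:cartan}, and it vanishes on $Hp$. So on a tubular neighbourhood of $Hp$ we have $X=\nabla f$, where $f$ is an invariant analytic function with $f(p)=0$. It is a multi-moment map in the sense of \cite{MS1,MS2}.

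By Theorem~\ref{thm:loj} and invariance, $|f|^{1-\vartheta}\leq C|\nabla f|$ near $Hp$. Thus $f$ vanishes on $Z$ near $Hp$. Moreover, an arc of a non-constant integral curve which lies near $Hp$ and in $\{|f|\leq\epsilon\}$ has length
\begin{equation}\label{eq:length}
\int\frac{df}{|\nabla f|}\leq\frac{2C\epsilon^\vartheta}{\vartheta}.
\end{equation}

A \emph{sheet at $p$} is the germ along $Hp$ of a set $H\cdot\gamma([0,\infty))$, where $\gamma$ is a non-constant integral curve of $X$ or $-X$ converging to $p$.

\begin{proposition}\label{prop:sheets}
Near $Hp$, the restriction of $T$ to $M\setminus Z$ is a finite sum of sheets at $p$.
\end{proposition}

\begin{proof}
Let $N_\rho$ be the open $\rho$-neighbourhood of $Hp$. Choose $\rho$ so that the inequality above holds on the compact set $\overline{N_{2\rho}}$. Choose $\epsilon$ so that the bound in \eqref{eq:length} is less than $\rho$. The set $K=\overline{N_{2\rho}}\cap\{|f|=\epsilon\}$ is compact and misses $Z$. The level sets of $f$ in a leaf are locally orbits, so $\spt T\cap K$ consists of finitely many orbits.

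Take $x\in(\spt T\cap N_\rho)\setminus Z$ with $|f(x)|<\epsilon$. Follow its integral curve in both directions for as long as $|f|\leq\epsilon$. By \eqref{eq:length}, this arc has finite length and stays in $N_{2\rho}$. Each end therefore either reaches $K$ or converges to a point of $Z$, where $f=0$. Since $f$ increases strictly along the arc, at least one end reaches $K$.

Hence there are only finitely many such arcs modulo $H$. By shrinking the neighbourhood, we discard those whose closure misses $Hp$. The others define sheets at $p$, and $T$ has constant multiplicity on each of them.
\end{proof}

\section{Singularity analysis}\label{sec:sing}

In this section, we describe the sheets at a point $p\in Z$ and prove Theorem~A. By Lemma~\ref{lem:action}(1) and the bound on the rank, there are three possibilities:
\begin{itemize}
\item $\mathfrak h_p$ is one-dimensional;
\item $H=\SU(2)$ and $p$ is a fixed point;
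\item $H=\T^3$ and $\mathfrak h_p$ is two-dimensional.
\end{itemize}

\subsection{One-dimensional stabilizers}

\begin{proposition}\label{prop:circle}
Suppose that $\mathfrak h_p=\R W$. Then the closure of every sheet at $p$ is a smooth embedded submanifold. Near $p$, the set $Z$ is a submanifold of dimension $1$ or $3$, or possibly of dimension $5$ if $H=\SU(2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Hessian.} Put $A=\nabla W(p)\in\mathfrak g_2$, and let $e_1,\dots,e_{k-2}$ be an orthonormal basis of $T_p(Hp)$. Set $e=e_1$ if $k=3$, and $e=e_1\times e_2$ if $k=4$. Since $A$ preserves $T_p(Hp)$, we have $Ae=0$. So we can write
\[
T_pM=\R e\oplus\C^3,\qquad A=\diag(ia_1,ia_2,ia_3),\qquad a_1+a_2+a_3=0 .
\]
If $k=4$, then $T_p(Hp)$ is an $A$-invariant complex line, and we take it to be the $z_1$-axis.

Use a basis of $\mathfrak h$ containing $W$ in the definition of $X$. As $W(p)=0$, the Hessian $\Hess_pf(u,u)$ is a nonzero constant times $\alpha(e_1,\dots,e_{k-2},Au,u)$. By \eqref{eq:model},
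\begin{equation}\label{eq:hess}
\Hess_pf=c\sum_{j=k-2}^{3}a_j|z_j|^2,\qquad c\neq0 .
\end{equation}
By the slice theorem, $Z$ is a submanifold near $p$ with $T_pZ=T_p(Hp)+\ker A$. This is the kernel of \eqref{eq:hess}, so $f$ is Morse--Bott.

\emph{Step 2: the weights.} We claim that any two nonzero weights $a_j$ in \eqref{eq:hess} with the same sign are equal.
\begin{itemize}
\item Let $H=\T^3$. Then $A$ vanishes on $T_p(Hp)$, so $a_1=0$ and $a_2=-a_3$.
\item Let $H=\SU(2)$. Scale $W$ to be conjugate to $\diag(i,-i)$. The $a_j$ are then integers and $a_1=\pm2$, so $a_2+a_3=\mp2$. If $a_2a_3>0$, then $a_2=a_3=\mp1$.
\item Let $H=\T^2$. If one weight vanishes, the other two are opposite. Otherwise the zero set of $W$ through $p$ is a curve, so $\SU(2)$ fixes $p$ and $e$. It acts nontrivially on $\C^3$ and commutes with $A$. Hence the weights are $a,a,-2a$.
\end{itemize}
This proves the claim. It also gives the stated dimensions of $Z$.

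\emph{Step 3: linearization.} Let $\gamma$ define a sheet. Changing the sign of $X$ if necessary, assume that $\gamma$ is an integral curve of $X$. By Step 2, the Hessian has a single negative eigenvalue $-\lambda$. Its eigenspace $E$ is a complex subspace orthogonal to $T_p(Hp)$, on which $A$ is a nonzero scalar.

By Theorem~\ref{thm:stable}, the tail of $\gamma$ lies in the stable manifold $S$ of $p$, and $T_pS=E$. By Theorem~\ref{thm:sternberg}, there is a germ of diffeomorphism $\Psi:(E,0)\to(S,p)$ with $d\Psi_0=\mathrm{id}$ which takes the field $u\mapsto-\lambda u$ to $X$. It is unique, because a smooth germ commuting with dilations is linear. Hence $\Psi$ is $H_p$-equivariant. For large $t$ we have $\gamma(t)=\Psi(e^{-\lambda t}v)$, for some $v\in E\setminus\{0\}$.

\emph{Step 4: the sheet.} The group $H_p$ preserves the line $\C v$. This is clear if $\dim_\C E=1$. If $\dim_\C E=2$, Step 2 leaves two cases, and in both $H_p$ acts on $E$ by scalars.
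\begin{itemize}
\item If $H=\T^2$, then $H_p$ fixes $e$ and commutes with $\SU(2)$, which acts irreducibly on $E$.
\item If $H=\SU(2)$, then $\ker A=\R e$. By Lemma~\ref{lem:action}(1), this line is spanned by some $U(p)$ with $U\in\mathfrak t^2$, so $H_p$ fixes $e=e_1\times e_2$. Thus $H_p$ preserves the orientation of the orbit, and is the circle generated by $W$ rather than its normalizer.
\end{itemize}
The map $H\times_{H_p}\C v\to M$, $[h,u]\mapsto h\Psi(u)$, is therefore well defined. It is an embedding near the zero section, since $\C v\perp T_p(Hp)$. As $W$ rotates $\C v$, its image is the closure of the sheet.
\end{proof}

\subsection{Fixed points of $\SU(2)$}

\begin{proposition}\label{prop:fixed}
If $H=\SU(2)$ fixes $p$, then there is exactly one sheet at $p$, and its closure is a smooth embedded submanifold. Near $p$, the set $Z$ has dimension $3$.
\end{proposition}

\begin{proof}
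Choose $U\in\mathfrak t^2$ with $U(p)\neq0$. Then $\SU(2)$ fixes $U(p)$ and acts nontrivially on $U(p)^\perp=\C^3$. Suppose this representation is irreducible. Then the fixed space in $T_pM$ is a line, so some nonzero $U'\in\mathfrak t^2$ vanishes at $p$. But $\nabla U'(p)$ is then a nonzero element of $\su(3)$ commuting with $\SU(2)$, contrary to Schur's lemma.

So in normal coordinates $(y,z)\in\R^3\oplus\C^2$ the group acts in the standard way on $z$, and $Z=\{z=0\}$. The plane $\C^2$ is coassociative at $p$, and the $V_i$ are linear in $z$. Hence
\[
X=\kappa|z|^2(0,z)+O\big(|z|^3(|y|+|z|)\big),\qquad\kappa\neq0 .
\]
Put $s=|z|^2$. The derivatives $Xy$ and $Xs$ are invariant and analytic, so they are power series in $(y,s)$. By the expansion, both are divisible by $s^2$, and $Xs/s^2$ equals $2\kappa$ at the origin.

Along integral curves we thus have $dy/ds=h(y,s)$, with $h$ analytic near $(0,0)$. Let $y_0$ be the solution with $y_0(0)=0$. The only sheet at $p$ is the smooth graph $\{y=y_0(|z|^2)\}$ with $p$ removed.
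\end{proof}

\subsection{Two-dimensional stabilizers of $\T^3$}

\begin{proposition}\label{prop:cone}
If $H=\T^3$ and $\dim\mathfrak h_p=2$, then there are exactly two sheets at $p$. Their closures $L_\pm$ are calibrated cycles near $Hp$, with unique tangent cones $\R\times C_\pm$ at $p$. Near $p$, the set $Z$ has dimension $3$.
\end{proposition}

\begin{proof}
Write $T_pM=T_p(Hp)\oplus\C^3$, with $H_p$ acting through the diagonal torus of $\SU(3)$. Choose the basis of $\mathfrak h$ so that $\xi_1,\xi_2\in\mathfrak h_p$ act as $\diag(i,0,-i)$ and $\diag(0,i,-i)$. In the slice $\exp_p(\C^3)$, the set $Z$ is the union of the three complex axes.

The three $1$-forms $\vphi(\xi_i,\xi_j,\cdot)$ are closed, and vanish on orbits and on leaves. Near $Hp$ they have primitives $\nu=(\nu_1,\nu_2,\nu_3)$ with $\nu(p)=0$. So every sheet at $p$ lies in $\nu^{-1}(0)$. On the slice, \eqref{eq:model} gives, up to constant factors,
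\[
\nu_j=|z_j|^2-|z_3|^2+O(|z|^3)\quad(j=1,2),\qquad \nu_3=\Re(z_1z_2z_3)+O(|z|^4).
\]

Put $z=r\zeta$ with $\zeta\in S^5$. The map $(\nu_1/r^2,\nu_2/r^2,\nu_3/r^3)$ extends smoothly to $r=0$, where its zero set consists of the two tori $\Lambda_\pm=C_\pm\cap S^5$. It is a submersion along them, because the first two components control the moduli $|\zeta_j|$ and the third controls the phase of $\zeta_1\zeta_2\zeta_3$. By the implicit function theorem, the zero set of $\nu$ in the slice is, near $p$, the union of the images of two smooth maps
\[
[0,\epsilon)\times\Lambda_\pm\to\C^3,\qquad(r,\zeta)\mapsto r\zeta+O(r^2).
\]

Let $L_\pm$ be the $H$-orbits of these images. Each $L_\pm\setminus Hp$ misses $Z$ and is a curve of orbits converging to $Hp$. As $X$ is tangent to it, it is a single sheet. The parametrization shows that the dilations of $L_\pm$ about $p$ converge to $\R\times C_\pm$ with multiplicity one. The orbits at radius $r$ have volume $O(r^2)$, so $L_\pm$ has no boundary by Stokes' theorem.
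\end{proof}

\subsection{Proof of Theorem A}
We know that $T$ is smooth outside $Z$. Near $p\in Z$, Proposition~\ref{prop:sheets} gives
\[
T=\sum_{i=1}^n m_i[L_i]+T_Z,
\]
where the $L_i$ are closures of sheets and $T_Z$ is the restriction of $T$ to $Z$. Propositions~\ref{prop:circle}--\ref{prop:cone} show that the $L_i$ are as claimed in (1) and (2). In particular they are cycles, so $T_Z$ is a calibrated cycle too.

If $\dim Z<k$, then $T_Z=0$. Otherwise we are in one of two cases of Proposition~\ref{prop:circle}.
\begin{itemize}
\item If $H=\T^2$ and $\dim Z=3$, then $T_Z$ is a multiple of $Z$ by the constancy theorem.
\item If $H=\SU(2)$ and $\dim Z=5$, the vector $e=e_1\times e_2$ spans a smooth line subbundle of $TZ$. The tangent planes of $T_Z$ are coassociative and contain $e_1,e_2$, so they are orthogonal to $e$. They therefore equal $TZ\cap e^\perp$, and Lemma~\ref{lem:dist} shows that $T_Z$ is smooth.
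\end{itemize}
This proves (1) and (2).

If $M$ is simply connected, then $X=\nabla f$ globally. Let $H\cdot\gamma$ be a leaf. It is embedded, since $f$ is strictly increasing along $\gamma$. Suppose that an end of $\gamma$ accumulates at a point $x$. Then $f\circ\gamma\to f(x)$, which forces $x\in Z$. By \eqref{eq:length} the end converges to $x$, so it is a sheet at $x$. The two ends cannot converge to the same orbit, as the limits of $f$ differ.

Thus the closure of a leaf contains exactly one sheet at each of its points in $Z$. These closures and the components of $\spt T_Z$ are the summands required in (3). \qed

\section{Local characterization of $\Gt$ manifolds with $\T^2\times\SU(2)$-symmetry}\label{sec:local}

In this section, we recover the local characterization of \cite[Section 5]{AT}. The simplification is to write all invariant closed $2$-forms in terms of potentials.

\subsection{The $\T^2$-reduction}
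A \emph{coherent triple} on a $4$-manifold consists of symplectic forms $\sigma_0,\sigma_1,\sigma_2$ with $\sigma_i\wedge\sigma_j=\diag(1,Q)_{ij}\,\sigma_0^2$, where $Q$ is a positive definite $2\times2$ matrix function. Take $H=\T^2$ and $X=\nabla f$.

\begin{theorem}[Madsen--Swann {\cite[Theorem 6.10]{MS1}}]\label{thm:MS}
Let $\T^2$ act freely on a $\Gt$ manifold, and let $N$ be a level set of $f$. The forms $\sigma_0=*\vphi(U_1,U_2,\cdot,\cdot)$ and $\sigma_l=\vphi(U_l,\cdot,\cdot)$, $l=1,2$, descend to a coherent triple on $N/\T^2$. The curvature $(F_1,F_2)$ of the connection on $N$ induced by the metric satisfies
\begin{equation}\label{eq:orth}
F_1\wedge\sigma_0=F_2\wedge\sigma_0=F_1\wedge\sigma_1+F_2\wedge\sigma_2=0 .
\end{equation}
Conversely, take an analytic coherent triple and a $\T^2$-bundle $N$ with an analytic connection satisfying \eqref{eq:orth}. Up to the sign of $\sigma_0$, they arise from a unique germ of $\Gt$ manifold along $N$, obtained by Hitchin's flow \cite{Hit}.
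\end{theorem}

\subsection{The differential equation}
Let $\delta=(\delta_1,\delta_2,\delta_3)^t$ be a left-invariant coframe of $\SU(2)$ with $d\delta_1=\delta_2\wedge\delta_3$ and cyclically. Let $R$ be the coordinate on an interval $I$, and let $\phi$ denote the angles on $\T^2$.

\begin{theorem}[Aslan--Trinca]\label{thm:local}
Let $Q$, $A$, $B$ be analytic matrix functions on $I$, of sizes $2\times2$, $3\times3$ and $2\times3$. Suppose that $Q$ is positive definite, that
\begin{equation}\label{eq:ode}
A'A^t=\diag(1,Q),
\end{equation}
and that $(BA^t)_{10}$, $(BA^t)_{20}$ and $(BA^t)_{11}+(BA^t)_{22}$ are constant, where the rows of $A$ are numbered $0,1,2$. Then Hitchin's flow, started from the triple $\sigma=d(A\delta)$ and the connection $d\phi+B\delta$ on $N=I\times G$, gives a $\Gt$ manifold with a free cohomogeneity two $G$-action.

Up to a finite cover, every $\Gt$ manifold with a cohomogeneity two $G$-action has this form near a principal orbit.
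\end{theorem}

\begin{proof}
An invariant $2$-form on $I\times\SU(2)$ is $\sum_j(p_j\,dR\wedge\delta_j+a_j\,d\delta_j)$, with coefficients depending on $R$. It is closed exactly when $p=a'$, and then it equals $d(a\delta)$. For row vectors $a(R)$ and $b(R)$,
\begin{equation}\label{eq:wedge}
d(a\delta)\wedge d(b\delta)=(ab^t)'\,dR\wedge\delta_1\wedge\delta_2\wedge\delta_3 .
\end{equation}
So \eqref{eq:ode} makes $\sigma$ coherent, and the condition on $B$ is exactly \eqref{eq:orth} for $F=d(B\delta)$. Theorem~\ref{thm:MS} gives the $\Gt$ manifold. It is $G$-invariant by uniqueness.

Conversely, a neighbourhood of a principal orbit is finitely covered by $G\times D^2$. There $f$ is $G$-invariant by Lemma~\ref{lem:action}(2), so we may take $N=I\times G$ and $\sigma=d(A\delta)$. The matrix $A$ is invertible. Indeed, a nonzero combination of the $\sigma_i$ is symplectic, so it cannot vanish on the three-dimensional $\SU(2)$-orbits.

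Right translation by a curve in $\SU(2)$ replaces $A$ by $AO$, where $O:I\to\mathrm{SO}(3)$ is arbitrary. It replaces $A'A^t$ by $A'A^t+A(O'O^t)A^t$. Solving a linear ODE for $O$, we can make $A'A^t$ symmetric. By \eqref{eq:wedge} it is then a nowhere zero multiple of $\diag(1,Q)$, and reparametrizing $I$ gives \eqref{eq:ode}. Finally, an invariant connection takes the form $d\phi+B\delta$ after a translation of $\T^2$ depending on $R$.
\end{proof}

\begin{remark}
The two nested systems of \cite{AT} are \eqref{eq:ode} and Hitchin's flow. Indeed, with $S=\diag(1,Q)^{-1/2}$ and $\tau=SA$, equation \eqref{eq:ode} becomes their equation $\tau'=S'S^{-1}\tau+(\tau^t)^{-1}$. The curvature $F$ is exact, so its periods are integral. Since $F_l\wedge\sigma_i$ is given by $(BA^t)'_{li}$, any invariant self-dual part of $F$ satisfying \eqref{eq:orth} is realized by one integration. The construction descends to the quotients by finite central subgroups of $G$.
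\end{remark}

\section{Examples}\label{sec:ex}

In this section, $H=\T^2$, and $M_P$ denotes the open set where $G$ acts locally freely. We classify the complete invariant associatives in the Foscolo--Haskins--Nordstr\"om manifolds.

\subsection{Complete associatives}
The first integrals in the next proof are those of \cite{AT}.

\begin{proposition}\label{prop:complete}
Let $M$ be complete and simply connected. The complete connected $\T^2$-invariant associatives are:
\begin{enumerate}
\item the leaves in $M_P$, which are closed in $M$, are diffeomorphic to $\T^2\times\R$, and form a $4$-parameter family;
\item the three-dimensional components of the zero sets of nonzero elements of $\mathfrak g$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $X=U_1\times U_2$ is $G$-invariant. So isotropy algebras are constant along leaves, and $M_P$ is foliated by leaves $\T^2\times\R$.

The form $\sigma_0=*\vphi(U_1,U_2,\cdot,\cdot)$ is closed, and its kernel outside $Z$ is $\D$. Hence the functions $\sigma_0(V_i,V_j)$ are constant on leaves. They vanish on $Z$. At a point of $M_P$, the $V_i$ are orthogonal to $X$, so they are independent in the four-dimensional symplectic space $TM/\D$. Therefore some $\sigma_0(V_i,V_j)$ is nonzero there. It follows that the closure of a leaf in $M_P$ misses $Z$. By the proof of Theorem~A(3), the leaf is closed and embedded.

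The sets in (2) are closed and associative, and they are invariant because $\T^2$ is central.

Conversely, let $L$ be a complete connected invariant associative. If $L\not\subset Z$, it contains an open piece of a leaf. That leaf lies either in $M_P$ or in the zero set of a nonzero element of $\mathfrak g$. If $L\subset Z$, we use that $Z$ is locally such a zero set, by the slice theorem. In each case $L$ shares an open set with a member of the list. Minimal submanifolds of $M$ are analytic and $L$ is complete, so the two coincide.
\end{proof}

\subsection{The Foscolo--Haskins--Nordstr\"om manifolds}
These complete simply connected manifolds \cite{FHN} have a cohomogeneity one action of $\SU(2)^2$, with one singular orbit $\Sigma=\SU(2)^2/K$. Its complement is $(\SU(2)^2/K_0)\times(0,\infty)$, where $K_0$ is a finite subgroup of the maximal torus $\U(1)^2$. The group $K$ is the diagonal $\SU(2)$, one of the two factors, or the circle $K_{m,n}=\{(e^{in\theta},e^{-im\theta})\}$ with $m,n$ coprime and positive.

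There is a further $\U(1)$-symmetry, and $G$ acts on pairs of unit quaternions by
\[
(\lambda_1,\lambda_2,g)\cdot[p,q]=[\lambda_1p\bar\lambda_2,\ gq\bar\lambda_2].
\]
The other tori considered in \cite{AT} reduce to this one by conjugation and by exchanging the factors.

\begin{theorem}[Aslan--Trinca]
The complete connected $\T^2$-invariant associatives in these manifolds are:
\begin{enumerate}
\item a $4$-parameter family of copies of $\T^2\times\R$;
\item two $S^2$-families of copies of $S^1\times\R^2$;
\item the sphere $\Sigma=S^3$, if $K\cong\SU(2)$; or an $S^2$-family of lens spaces $S^3/\Z_m$ and two lens spaces $S^3/\Z_n$, if $K=K_{m,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:complete}, we only have to list zero sets. The generator $W=(s_1,s_2,v)\in\R^2\oplus\Im\mathbb H$ vanishes at $[p,q]$ exactly when
\[
(s_1\bar pip-s_2i,\ \bar qvq-s_2i)
\]
is zero (off $\Sigma$) or lies in $\mathfrak k$ (on $\Sigma$).

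If $W\neq0$ has a zero off $\Sigma$, then up to scale $W=(\pm1,1,w)$ with $w\in S^2$. Its zero set off $\Sigma$ is
\[
\{\bar pip=\pm i,\ qi\bar q=w\}\times(0,\infty).
\]
The first factor is a single $\T^2$-orbit, the image of a left coset of $\U(1)^2$. Its limit in $\Sigma$ is a circle, because $K\cap\U(1)^2$ is a circle. Removing a circle does not disconnect a $3$-manifold, so the closure is a whole component of the zero set. By the slice theorem it is a plane bundle over the circle, and it is orientable. This gives (2).

All other components lie in $\Sigma$. If $K$ is the diagonal, the first factor or the second factor, then $\Sigma=S^3$ is a zero set of $(0,1,0)$, $(1,0,0)$ or $(0,0,i)$, respectively.

If $K=K_{m,n}$, then $\mathfrak k=\R(ni,-mi)$, and a zero in $\Sigma$ requires $s_1\bar pip\in\R i$ and $\bar qvq\in\R i$. If $s_1$ and $v$ are both nonzero, these conditions leave only finitely many circles. If both vanish, there is no zero, since $m+n\neq0$. In the remaining cases the possible components are
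\[
\{qi\bar q=w\}\cong S^3/\Z_m\quad(w\in S^2),\qquad\{\bar pip=\pm i\}\cong S^3/\Z_n .
\]
They are zero sets of $(0,n,(m+n)w)$ and of $(\pm(m+n),m,0)$, respectively.
\end{proof}

\begin{remark}
The $\T^3$-orbit of $[1,1]\in\Sigma$ is a circle. By Proposition~\ref{prop:cone} and the proof of Theorem~A(3), each of these manifolds contains a $\T^3$-invariant coassociative cycle with a Harvey--Lawson singularity.
\end{remark}

\appendix
\section{Gradient flows}\label{app}

In this appendix, we state the three classical results used in the proof of Theorem~A.

\begin{theorem}[\L ojasiewicz \cite{Loj}]\label{thm:loj}
Let $f$ be real-analytic near $p$, with $f(p)=0$. Then there are $\vartheta\in(0,1)$ and $C>0$ such that $|f|^{1-\vartheta}\leq C|\nabla f|$ near $p$.
\end{theorem}

\begin{theorem}[Stable manifold theorem \cite{HPS,AB}]\label{thm:stable}
Let $f$ be smooth, and suppose that near $p$ its critical set is a submanifold with tangent space $\ker\Hess_pf$ at $p$. Then the points whose forward $\nabla f$-trajectory stays near $p$ and converges to $p$ form a germ of smooth submanifold. Its tangent space at $p$ is the sum of the negative eigenspaces of $\Hess_pf$.
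\end{theorem}

\begin{theorem}[Sternberg \cite{Ste}]\label{thm:sternberg}
A smooth vector field on $\R^n$ which vanishes at $0$ and has linear part $-\lambda\,\mathrm{id}$, with $\lambda>0$, is conjugate near $0$ to its linear part by a smooth diffeomorphism tangent to the identity.
\end{theorem}

\end{document}
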